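# The tracial Rokhlin property for arbitrary compact groups: existence, classification, and a sharp obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohammadkarimi and Phillips constructed actions of the circle, and of products of finite groups, that have the tracial Rokhlin property with comparison but not finite Rokhlin dimension with commuting towers. We construct such actions for every nontrivial second countable compact group, both on every unital Kirchberg algebra and on a simple AH algebra. On Kirchberg algebras we identify the property with isometric shift-absorption. On stably finite algebras, an action of a group of rank $r\ge1$ with the property forces both K-groups to have rank at least $2^{r-1}$, and this bound is attained for every such group. A compact group has an action with the property on a given infinite-dimensional simple unital AF algebra if and only if it is totally disconnected.

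## 1. Introduction

Throughout, $G$ is a nontrivial second countable compact group with identity component $G^\circ$. It acts on $C(G)$ by left translation. Fix closed normal subgroups $N_1\supseteq N_2\supseteq\cdots$ with trivial intersection such that each $G_n=G/N_n$ is a Lie group.

The *rank* $\operatorname{rk}G\in\{0,1,\dots,\infty\}$ is the supremum of the dimensions of the maximal tori of the $G_n$. It is zero exactly when $G$ is totally disconnected. The rank of a discrete abelian group $K$ is $\dim_{\mathbb Q}(K\otimes\mathbb Q)$.

The letter $A$ denotes a separable, simple, unital, infinite-dimensional C\*-algebra. We write $\alpha$ for a continuous action of $G$ on $A$, and $A^G$ for the fixed point algebra. Cuntz subequivalence in $B$ is written $\precsim_B$.

Let $F\subset A$ and $S\subset C(G)$ be finite, let $\varepsilon>0$, let $x\in A_+$ have norm one, and let $y\in A^G_+$ be nonzero. Consider the following conditions on a projection $p\in A^G$ and a unital completely positive (ucp) map $\varphi:C(G)\to pAp$.

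- **(R1)** For $f,f'\in S$ and $a\in F$, the numbers $\|\varphi(ff')-\varphi(f)\varphi(f')\|$, $\|[\varphi(f),a]\|$ and $\sup_g\|\varphi(g\cdot f)-\alpha_g(\varphi(f))\|$ are less than $\varepsilon$.
- **(R2)** $1-p\precsim_A x$.
- **(R3)** $1-p\precsim_{A^G}y$.
- **(R4)** $1-p\precsim_{A^G}p$.
- **(R5)** $\|pxp\|>1-\varepsilon$.

Following [MP1, MP2], $\alpha$ has the *tracial Rokhlin property with comparison* (TRPC) if (R1)–(R5) can always be satisfied. It has the *restricted* property if (R1)–(R4) can always be satisfied. It has the *naive* property if (R1), (R2) and (R5) can always be satisfied. We write $\dim^c_{\rm Rok}$ for Rokhlin dimension with commuting towers [Ga1].

### Previous results

Mohammadkarimi and Phillips [MP2] constructed actions with the restricted property for:

- products of finite groups, on certain infinite tensor products;
- the circle, on certain simple AT algebras;
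- the circle, on every unital Kirchberg algebra.

Each class contains actions with $\dim^c_{\rm Rok}=\infty$. In the third class they prove this under nonvanishing and torsion-freeness hypotheses on K-theory.

Their nonexistence theorem [MP2, Proposition 7.2] concerns one-dimensional compact abelian Lie groups acting on AF algebras. It excludes the naive property only for direct limits of actions on finite-dimensional algebras.

Fang and Tian [FT] later introduced a weak version of the property, with an example of $(\mathbb Z/2)^{\mathbb N}$ acting on the Jiang–Su algebra. I know of no earlier example with TRPC and $\dim^c_{\rm Rok}=\infty$ for a nonabelian connected group. Problems 8.7 and 8.8 of [MP2] ask for one.

Separately, Gabe and Szabó [GS] classified isometrically shift-absorbing actions on Kirchberg algebras; the definition is recalled in Section 3. For compact groups, Mukohara [Mu] and Izumi [Iz] characterized these actions in terms of the fixed point algebra.

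### New results

**Theorem A.** Let $A$ be any unital Kirchberg algebra.

1. For an action $\alpha$ of $G$ on $A$, the following are equivalent:
   - (i) $\alpha$ has TRPC;
   - (ii) $\alpha$ has the naive property and $A^G$ is simple;
   - (iii) $\alpha$ is isometrically shift-absorbing.

   If $G$ is a Lie group, they are also equivalent to the naive property alone.
2. Two TRPC actions on unital Kirchberg algebras are conjugate if and only if they are $KK^G$-equivalent by an equivalence preserving $[1]\in K_0^G$. Every separable unital nuclear $G$-algebra is equivalent in this sense to such an action.
3. There is an action of $G$ on $A$ with TRPC and $\dim^c_{\rm Rok}=\infty$.

**Theorem B.** The group $G$ has an action with TRPC and $\dim^c_{\rm Rok}=\infty$ on a simple unital AH algebra $A$ with slow dimension growth and a unique tracial state. If $\operatorname{rk}G=0$, then $A$ is UHF. If $r=\operatorname{rk}G\geq1$, then $K_0(A)$ and $K_1(A)$ both have rank $2^{r-1}$.

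**Theorem C.** Let $r=\operatorname{rk}G\ge1$. If $A$ is stably finite and carries an action of $G$ with the naive property, then
$$\operatorname{rank}K_0(A)\ge 2^{r-1}\qquad\text{and}\qquad \operatorname{rank}K_1(A)\ge2^{r-1}.$$

By Theorem B, these bounds are optimal for every $G$.

**Theorem D.** If $G$ is totally disconnected and $A$ is approximately divisible, then $G$ has a TRPC action on $A$. Consequently, for any infinite-dimensional simple unital AF algebra $A$, the following are equivalent:

- $G$ has a TRPC action on $A$;
- $G$ has an action on $A$ with the naive property;
- $G$ is totally disconnected.

Theorems A and B solve Problems 8.7 and 8.8 of [MP2]. We also answer Problems 8.1, 8.2, 8.5 and 8.6 there, in Example 6.1, Lemma 2.1, Corollary 3.2 and Remark 4.2 respectively. Theorem A relies on [GS] and [Iz]. Theorems B–D use no classification theory.

## 2. Towers

Let $A_\infty=\ell^\infty(A)/c_0(A)$. Call a bounded sequence *$G$-continuous* if its orbit map into $\ell^\infty(A)$ is norm continuous. Let $A_{\infty,\alpha}\subseteq A_\infty$ be the image of these sequences. By [Br], it consists of all elements of $A_\infty$ with continuous orbit map. Put $F_\alpha=A_{\infty,\alpha}\cap A'$. By averaging, invariant elements of $A_{\infty,\alpha}$ lift to sequences in $A^G$.

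A *tower* is a sequence of nonzero projections $p_n\in A^G$ and equivariant ucp maps $\varphi_n:C(G)\to p_nAp_n$ such that
$$\|\varphi_n(ff')-\varphi_n(f)\varphi_n(f')\|\to0,\qquad \|[\varphi_n(f),a]\|\to0$$
for all $f,f'\in C(G)$ and $a\in A$. A tower induces a nonzero equivariant homomorphism $\varphi:C(G)\to F_\alpha$.

We will build towers as follows.

**(∗)** Suppose $A_1\subseteq A_2\subseteq\cdots$ has dense union in $A$, and $\psi_n:C(G_n)\to A\cap A_{n-1}'$ are nonzero equivariant homomorphisms. Composing $\psi_n$ with the averaging map $C(G)\to C(G_n)$ gives a tower with $p_n=\psi_n(1)$.

**Lemma 2.1.**

(a) If $\alpha$ has the naive property, it has a tower.

(b) For every tower and every $x\in A$, we have $\|p_nxp_n\|\to\|x\|$.

(c) The restricted property and TRPC are equivalent. They hold if and only if, for all $x$ and $y$ as above, some tower satisfies (R2)–(R4) for large $n$.

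*Proof.* Assume the naive or the restricted property and fix $x,y$. Apply the definition to increasing finite sets with dense unions, with $\varepsilon=1/n$. The resulting projections are nonzero, by (R5) or (R4). Replace each map $\varphi_n$ by
$$f\mapsto\int_G\alpha_g(\varphi_n(g^{-1}\cdot f))\,dg .$$
By (R1), the change tends to zero pointwise, so we obtain a tower. This proves (a). In the restricted case the tower satisfies (R2)–(R4).

For any subsequence of a tower, $a\mapsto[(p_nap_n)_n]$ is a nonzero homomorphism $A\to A_\infty$. It is isometric because $A$ is simple. This proves (b). Thus (R1) and (R5) hold eventually along any tower, and (c) follows. ∎

The next lemma uses the standard Rokhlin averaging argument; compare [HW, MP1].

**Lemma 2.2.** Let $(p_n,\varphi_n)$ be a tower.

(a) The action $\alpha$ is faithful, and $A\cap(A^G)'=\mathbb C$.

(b) Each nonzero closed ideal of $A^G$ contains $p_n$ for all large $n$.

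(c) If $A$ is purely infinite and $y\in A^G_+$ is nonzero, then for large $n$ the projection $p_n$ is properly infinite in $A^G$ and $p_n\precsim_{A^G}y$.

(d) If $G$ is a Lie group, then $p_n$ is full in $A^G$ for large $n$.

*Proof.* Put $p=\varphi(1)$. Define a homomorphism $\mu:C(G,A)\to A_{\infty,\alpha}$ by $\mu(f\otimes a)=\varphi(f)a$. It is nonzero and equivariant for the diagonal action. Since $A$ is simple, $C(G,A)$ has no nontrivial invariant ideal. Hence $\mu$ is injective.

For $a\in A$, the function $\tilde a(g)=\alpha_g(a)$ is invariant under the diagonal action. So $\theta(a)=\mu(\tilde a)$ defines a unital homomorphism
$$\theta:A\to p(A^G)_\infty p,\qquad\text{with}\quad \theta(y)=py\ \text{ for }y\in A^G.$$

(a) The action is faithful because $\varphi$ is injective and equivariant. If $b\in A$ commutes with $A^G$, then $\mu([\tilde a,1\otimes b])=[\theta(a),b]=0$ for every $a\in A$. Injectivity of $\mu$ and evaluation at $1\in G$ give $[a,b]=0$. So $b$ is a scalar.

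(b) Let $y$ be a nonzero positive element of the ideal, and write $1=\sum_ia_i^*ya_i$ in $A$. Then $p=\sum_i\theta(a_i)^*y\,\theta(a_i)$. Hence the distance from $p_n$ to the ideal tends to zero. A projection at distance less than one from an ideal belongs to it.

(c) Choose $a\in A$ with $a^*ya=1$, and isometries $s_1,s_2\in A$ with orthogonal ranges. Then
$$\theta(a)^*y\,\theta(a)=p,\qquad \theta(s_i)^*\theta(s_j)=\delta_{ij}p.$$
Lift $\theta(a)$ and $\theta(s_i)$ to sequences in $p_nA^Gp_n$. For large $n$ this gives $p_n\precsim y$ and $p_n\oplus p_n\precsim p_n$ over $A^G$.

(d) Choose a faithful representation $\rho:G\to U(d)$ that is equivalent to its conjugate. Every irreducible representation of $G$ occurs in a tensor power of $\rho$. Regard $\rho$ as a unitary in $M_d(C(G))$. For large $n$, the element $w=(\mathrm{id}\otimes\varphi_n)(\rho)$ is invertible in $M_d(p_nAp_n)$. Fix such an $n$ and put $q=p_n$.

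We have $\alpha_g(w)=\rho(g)^{-1}w$. So left multiplication by $w$ is an isomorphism of equivariant right $A$-modules $(qA)^d\cong\rho\otimes qA$. Iterating gives $\rho^{\otimes k}\otimes qA\cong(qA)^{d^k}$. Hence, for every finite-dimensional representation $U$, the module $U\otimes qA$ is an equivariant quotient of some $(qA)^m$.

Write $1=\sum_i a_iqb_i$ in $A$. By Peter–Weyl, the $a_i$ can be approximated by elements $a_i'$ of a finite-dimensional invariant subspace $U\subset A$, so closely that $\sum_ia_i'qb_i$ is invertible. Then the multiplication map $U\otimes qA\to A$ is surjective.

We thus obtain an equivariant surjection of right modules $(qA)^m\to A$. It has the form $(\xi_i)\mapsto\sum_ic_iq\xi_i$ with $c_i\in A^G$. Write $1=\sum_ic_iq\xi_i$ and average over $G$. This shows that $q$ is full in $A^G$. ∎

**Corollary 2.3.** The algebra $A^G$ is simple if $\alpha$ has TRPC. It is also simple if $G$ is a Lie group and $\alpha$ has the naive property.

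*Proof.* In both cases there is a tower with $p_n$ eventually full in $A^G$, by (R4) or by Lemma 2.2(d). Apply Lemma 2.2(b). ∎

The first assertion is already in [MP1].

Recall from [Ga1] what $\dim^c_{\rm Rok}(\alpha)<\infty$ means. There are finitely many equivariant completely positive contractive order zero maps $\psi_j:C(G)\to F_\alpha$, with commuting ranges, such that $\sum_j\psi_j(1)=1$.

The following obstruction comes from [HP, Ga1]. We include a proof that also covers non-Lie groups.

**Lemma 2.4.** Let $V$ be a finite-dimensional representation of $G$, and put $z=\dim V-[V]\in R(G)$. If $\dim^c_{\rm Rok}(\alpha)<\infty$, then $z^m[1_A]=0$ in $K_0^G(A)$ for some $m$.

*Proof.* The ranges of the $\psi_j$ generate a unital commutative invariant subalgebra $C(Y)\subseteq A_{\infty,\alpha}$. For each $\eta\in Y$, some $\mathrm{ev}_\eta\circ\psi_j$ is a nonzero order zero functional on $C(G)$, hence a multiple of a point evaluation. This functional is invariant under the stabilizer of $\eta$. So $G$ acts freely on $Y$.

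Over a free orbit, the product $G$-bundles with fibres $V$ and $\mathbb C^{\dim V}$ are isomorphic. By Tietze's theorem and averaging, the isomorphism extends to a closed invariant neighbourhood of the orbit. So $Y$ is covered by closed invariant sets $Y_1,\dots,Y_m$ on each of which $z$ vanishes. Then $z$ lifts to each $K_G^0(Y,Y_j)$, and $z^m$ lifts to $K^0_G(Y,\bigcup_jY_j)=0$.

Consequently there are representations $U_\pm$ with $z^m=[U_+]-[U_-]$, and an invariant invertible element of $\operatorname{Hom}(U_+,U_-)\otimes C(Y)$. Lift it to a sequence of invariant elements of $\operatorname{Hom}(U_+,U_-)\otimes A$. All but finitely many terms are invertible, so $z^m[1_A]=0$. ∎

## 3. Kirchberg algebras

Let $\mathcal O_G$ be the Cuntz algebra $\mathcal O_\infty$ generated by the Hilbert space $L^2(G)\otimes\ell^2$, with the quasi-free action induced by the left regular representation. An action on a unital algebra is *isometrically shift-absorbing* (ISA) if there is a unital equivariant homomorphism $\mathcal O_G\to F_\alpha$; see [GS, §3] or [Iz, §1]. This property is preserved by tensoring with any separable unital $G$-algebra.

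The symbols $\mathcal O_2$ and $\mathcal O_\infty$ denote the Cuntz algebras with trivial action. We use four known results.

- **(K1)** [GS, Theorem D and §3] Every separable unital nuclear $G$-algebra has a unital equivariant embedding, which is a $KK^G$-equivalence, into a unital Kirchberg algebra with an ISA action.
- **(K2)** [GS, §6, the case of compact groups] Two ISA actions on unital Kirchberg algebras are conjugate if there is a $KK^G$-equivalence between them preserving $[1]\in K_0^G$.
- **(K3)** [Iz, Theorem 1.2] If $\alpha$ is faithful, $A\cap(A^G)'=\mathbb C$, and $A^G$ is a Kirchberg algebra, then $\alpha$ is ISA.
- **(K4)** [Pi, §4] The unital inclusion $\mathbb C\to\mathcal O_G$ is a $KK^G$-equivalence.

Put $\mathcal D=\mathcal O_G^{\otimes\infty}$. It is a unital Kirchberg algebra, and its tensor factors show that its action is ISA.

**Lemma 3.1.** There is a unital equivariant homomorphism $C(G)\to\mathcal D\otimes\mathcal O_2$. There are also an equivariant homomorphism $\psi:C(G)\to\mathcal D$ and an element $v\in\mathcal D^G$ with $v^*\psi(1)v=1$.

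*Proof.* By (K1), $C(G)$ embeds unitally and equivariantly in a unital Kirchberg algebra $B$ with an ISA action. Both $B\otimes\mathcal O_2$ and $\mathcal D\otimes\mathcal O_2$ are ISA and $KK^G$-equivalent to zero. By (K2) they are conjugate. This gives the first map.

The invariant vectors of $L^2(G)\otimes\ell^2$ generate a unital copy of $\mathcal O_\infty$ in $\mathcal D^G$. Choose a nonzero projection $e$ in this copy with $[e]=0$ in $K_0(\mathcal O_\infty)$. Then $\mathcal O_2$ embeds unitally in $e\mathcal O_\infty e$, and there is $w\in\mathcal O_\infty$ with $w^*ew=1$. Let $\psi$ be the composition
$$C(G)\to\mathcal D\otimes\mathcal O_2\to\mathcal D\otimes\mathcal D\cong\mathcal D,$$
and let $v$ be the image of $1\otimes w$. ∎

**Proof of Theorem A(1) and (2).** Corollary 2.3 gives (i)⇒(ii). It also shows that the naive property implies (ii) when $G$ is a Lie group.

(ii)⇒(iii). Take a tower and a nonzero $y\in A^G_+$. For large $n$, Lemma 2.2(c) shows that $p_n$ is properly infinite in $A^G$ and that $p_n\precsim_{A^G}y$. Since $A^G$ is simple, $p_n$ is full. Therefore $1\precsim_{A^G}p_n\precsim_{A^G}y$, and $A^G$ is purely infinite.

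The algebra $A^G$ is nuclear, being the range of a conditional expectation on $A$. Now Lemma 2.2(a) and (K3) show that $\alpha$ is ISA.

(iii)⇒(i). Start with a unital equivariant homomorphism $\mathcal O_G\to F_\alpha$. Passing to a sufficiently fast subsequence of the representing sequences makes its range commute with any prescribed separable subset of $A_\infty$. Inductively we obtain infinitely many commuting copies, hence a unital equivariant homomorphism $\mathcal D\to F_\alpha$.

By Lemma 3.1, there are an equivariant homomorphism $\varphi:C(G)\to F_\alpha$ and an invariant $v\in F_\alpha$ with $v^*\varphi(1)v=1$. Lift $\varphi(1)$ to projections $p_n\in A^G$, and lift $v$ to a sequence in $A^G$. Then $1\precsim_{A^G}p_n$ for large $n$.

By the Choi–Effros theorem, $\varphi$ has a ucp lift to the algebra of $G$-continuous sequences in $\prod_np_nAp_n$. Averaging this lift and discarding finitely many terms gives a tower.

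Given $y$, Lemma 2.2(c) yields
$$1-p_n\le1\precsim_{A^G}p_n\precsim_{A^G}y$$
for large $n$. So (R3) and (R4) hold. Condition (R2) holds because $A$ is purely infinite and simple. By Lemma 2.1, $\alpha$ has TRPC.

Part (2) follows from part (1), (K1) and (K2). ∎

**Proof of Theorem A(3).** We add to $A$ a summand that is invisible in $KK$ but not in $KK^G$. It is a version of the localization models of Izumi and Ohara [IO].

Choose a finite-dimensional subrepresentation $V\subset L^2(G)\otimes\ell^2$ on which $G$ acts nontrivially. Put $d=\dim V$ and $z=d-[V]$. The character of $z$ is not identically zero, so $z$ is not nilpotent in $R(G)$.

Let $s_1,\dots,s_d\in\mathcal O_G$ be the isometries given by an orthonormal basis of $V$. The invariant projection $P=\sum_is_is_i^*$ has class $[V]\cdot[1]$. Hence the nonzero invariant projection
$$e=(1-P)\oplus1_{d-1}\in M_d(\mathcal O_G)$$
has class $z[1]$. Put $E=eM_d(\mathcal O_G)e$ and $M=E^{\otimes\infty}$.

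Nonequivariantly, $[1_E]=0$. By the Künneth theorem, the maps $E^{\otimes n}\to E^{\otimes(n+1)}$ vanish on K-theory. Thus $K_*(M)=0$. Since $M$ satisfies the UCT, it is $KK$-equivalent to zero.

On the other hand, $z^m[1_M]\neq0$ in $K_0^G(M)$ for every $m$. Otherwise, by continuity, $z^m[1]=0$ in some $K_0^G(E^{\otimes n})$. The corner inclusion would then give $z^{m+n}[1]=0$ in $K_0^G(\mathcal O_G^{\otimes n})$. By (K4), this means $z^{m+n}=0$ in $R(G)$, a contradiction.

Give $A$ the trivial action and apply (K1) to $A\oplus M$. We get a unital $KK^G$-equivalence $A\oplus M\to B$, where $B$ is a unital Kirchberg algebra with an ISA action. This action has TRPC by part (1). Since $z^m[1_B]\ne0$ for all $m$, Lemma 2.4 gives $\dim^c_{\rm Rok}=\infty$.

Finally, the projection $A\oplus M\to A$ is a unital $KK$-equivalence. So $B$ and $A$ are $KK$-equivalent by an equivalence preserving the class of the unit. The Kirchberg–Phillips theorem [Ph] gives $B\cong A$. ∎

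**Corollary 3.2.** If $\alpha$ is a TRPC action on a unital Kirchberg algebra, then $\alpha\otimes\mathrm{id}_{\mathcal O_2}$ has the Rokhlin property. In particular, Problem 8.5 of [MP2] has a positive answer.

*Proof.* By Theorem A(1) and (K2), this action is conjugate to the action on $(\mathcal D\otimes\mathcal O_2)^{\otimes\infty}$. By Lemma 3.1, each tensor factor contains a unital equivariant copy of $C(G)$. ∎

## 4. The obstruction: proof of Theorem C

We first collect some facts about compact groups.

**Lemma 4.1.**

(a) There is a nontrivial closed totally disconnected subgroup $H\le G$ with $G=G^\circ H$.

(b) There is a unital $G^\circ$-equivariant homomorphism $C(G^\circ)\to C(G)$.

(c) If $r=\operatorname{rk}G\ge1$, then for $i=0,1$,
$$\operatorname{rank}K^i(G^\circ)=\sup_n\operatorname{rank}K^i(G_n^\circ)=2^{r-1}.$$

*Proof.* (a) Lee's theorem [HM, Theorem 9.41] gives a closed totally disconnected subgroup $H$ with $G=G^\circ H$. It is nontrivial if $G$ is disconnected.

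If $G$ is connected, take a nontrivial closed abelian subgroup $C$ and a nonzero homomorphism $\widehat C\to\mathbb Q/\mathbb Z$. The dual of its image is a nontrivial profinite subgroup of $C$, which we take as $H$.

(b) The surjection of profinite groups $H\to G/G^\circ$ has a continuous section $\sigma$ [Se, I.1.2]. The map $G\to G^\circ$ given by $g\mapsto g\,\sigma(gG^\circ)^{-1}$ is continuous and commutes with left translation by $G^\circ$.

(c) By Hopf's theorem, the real cohomology of a compact connected Lie group of rank $k\geq 1$ is an exterior algebra on $k$ odd generators. So both of its K-groups have rank $2^{k-1}$.

The surjections $G_{n+1}^\circ\to G_n^\circ$ split on Lie algebras. The real cohomology of a compact connected Lie group is its Lie algebra cohomology, so these maps induce injections on real cohomology, hence on rational K-theory. Finally, $K^i(G^\circ)=\varinjlim K^i(G_n^\circ)$. ∎

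**Proof of Theorem C.** By Lemmas 2.1(a) and 4.1(b), the restriction of $\alpha$ to $G^\circ$ has a tower. By Lemma 4.1(c), it therefore suffices to prove the following.

> If $G$ is connected, $A$ is stably finite, and $\alpha$ has a tower, then $\operatorname{rank}K_i(A)\ge\operatorname{rank}K^i(G)$ for $i=0,1$.

We use a K-theoretic analogue of Connes' Chern character for C\*-dynamical systems [Co]. For a unital algebra $B$, a *state* on $K_0(B)$ is a homomorphism to $\mathbb R$ that is nonnegative on classes of projections and sends $[1]$ to $1$.

*Step 1: a natural map.* For a $G$-algebra $(B,\beta)$, define
$$\Delta:B\to C(G)\otimes B,\qquad\Delta(b)(g)=\beta_{g^{-1}}(b).$$
The Künneth theorem [Sc] gives a natural isomorphism
$$K_*(C(G)\otimes B)\otimes\mathbb Q\cong K^*(G)\otimes K_*(B)\otimes\mathbb Q .$$
It extends to nonseparable $B$ by taking direct limits. Composing $\Delta_*$ with the projection onto one summand gives
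$$\Lambda_B:K_i(B)\to K^i(G)\otimes K_0(B)\otimes\mathbb Q.$$
For a homomorphism $s:K_0(B)\to\mathbb R$, put
$$c_s=(\mathrm{id}\otimes s)\circ\Lambda_B:K_i(B)\to K^i(G)\otimes\mathbb R.$$
For every equivariant homomorphism $\pi:B'\to B$, unital or not, naturality gives
$$c_s\circ\pi_*=c_{s\circ\pi_*}.\tag{1}$$

*Step 2: the case $B=C(G)$.* The only state on $K^0(G)$ is the rank. Indeed, a class $\xi$ of rank zero comes from some connected manifold $G_n$. There, every class of rank at least $\dim G_n$ is represented by a vector bundle. So any state $s$ satisfies $ks(\xi)+\dim G_n\ge0$ for all $k\in\mathbb Z$, which forces $s(\xi)=0$.

The rank is induced by $\mathrm{ev}_1$, and $(\mathrm{id}\otimes\mathrm{ev}_1)\circ\Delta=\mathrm{id}_{C(G)}$. Hence, for every state $s$ on $K^0(G)$,
$$c_s(\xi)=\xi\otimes1\qquad(\xi\in K^i(G)).\tag{2}$$

*Step 3: a limit state.* Since $A$ is stably finite, $K_0(A)$ has a state $s$. Since $A$ is simple, $s[p_n]>0$ for every $n$.

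Let $B$ be the algebra of $G$-continuous sequences in $\prod_np_nAp_n$, and let $J$ be the ideal of null sequences. Write $q:B\to B/J$ for the quotient map and $\pi_n:B\to A$ for the coordinate maps. The tower gives a unital equivariant homomorphism $\varphi:C(G)\to B/J$.

Projections and unitaries in matrix algebras over $B/J$ lift to $B$: change finitely many coordinates of a lift and apply functional calculus. In particular, $q_*$ is surjective on $K_0$ and $K_1$.

The maps $s_n=(s\circ\pi_{n*})/s[p_n]$ are states on $K_0(B)$, so they are pointwise bounded. Let $s_\omega$ be their pointwise limit along a free ultrafilter $\omega$. It vanishes on the image of $K_0(J)=\bigoplus_nK_0(p_nAp_n)$. Therefore $s_\omega=\bar s\circ q_*$ for a homomorphism $\bar s$ on $K_0(B/J)$. This is a state because projections lift. Hence $\bar s\circ\varphi_*$ is a state on $K^0(G)$.

*Step 4: surjectivity.* Let $L$ be the real linear span of $c_s(K_i(A))$. We show that $L=K^i(G)\otimes\mathbb R$, which proves the rank inequality.

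Given $\xi\in K^i(G)$, choose $\zeta\in K_i(B)$ with $q_*\zeta=\varphi_*\xi$. Write
$$\Lambda_B(\zeta)=\sum_{j=1}^l\xi_j\otimes\eta_j,\qquad \xi_j\in K^i(G)\otimes\mathbb Q,\quad\eta_j\in K_0(B).$$
Let $W$ be the real span of $\xi_1,\dots,\xi_l$. By (1),
$$\sum_js_n(\eta_j)\xi_j=c_{s_n}(\zeta)=\frac{c_s(\pi_{n*}\zeta)}{s[p_n]}\in L\cap W.$$
By (2) and (1),
$$\xi\otimes1=c_{\bar s}(\varphi_*\xi)=c_{s_\omega}(\zeta)=\lim_{n\to\omega}\sum_js_n(\eta_j)\xi_j .$$
The limit is taken in the finite-dimensional space $W$, in which the subspace $L\cap W$ is closed. Hence $\xi\otimes1\in L$. ∎

**Remark 4.2.** The map $\Lambda_A$ depends only on the homotopy class of the action, and it vanishes on $K_1(A)$ for the trivial action. Step 4 shows that it does not vanish there in the situation of Theorem C. So if $G^\circ\neq1$ and $A$ is stably finite, *no* action with the naive property is homotopic to the trivial action. This settles Problem 8.6 of [MP2].

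## 5. AH examples: proof of Theorem B

The construction combines two ideas. One is the use of induced algebras with finite stabilizers, as in the circle example of [MP2, §5]. The other is the use of right translations to obtain simplicity, as in the model Rokhlin actions of [Ga2].

### The inductive system

Take $H$ as in Lemma 4.1(a), and fix $h_0\in H\setminus\{1\}$. After discarding finitely many $N_n$, assume $h_0\notin N_1$. The image $H_n$ of $H$ in $G_n$ is both profinite and Lie, hence finite. Put $X_n=G_n/H_n$. Since $G_n=G_n^\circ H_n$, the map $G_n^\circ\to X_n$ is a finite covering.

Fix a sequence $(t_j)$ in $G$ that is equidistributed for Haar measure. Starting with $V_0=\mathbb C$, define
$$k_n=n(\dim V_{n-1}+\dim G_n),$$
$$W_n=\mathbb C\oplus\big(\ell^2(H_n)\otimes\mathbb C^{k_n}\big),\qquad V_n=V_{n-1}\otimes W_n .$$
The group $H$ acts on $W_n$ by $1\oplus(\lambda\otimes1)$, where $\lambda$ is the left regular representation of $H_n$. Let $\pi_n$ be the resulting tensor product representation on $V_n$. It factors through $H_n$.

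Let $e_0$ and $e_{h,j}$, for $h\in H_n$ and $1\le j\le k_n$, be the rank-one projections onto the standard basis vectors of $W_n$. Set
$$A_n=\{f\in C(G_n,B(V_n)): f(gh)=\pi_n(h)^*f(g)\pi_n(h)\text{ for }g\in G_n,\ h\in H_n\},$$
with $G$ acting by left translation. This is the endomorphism algebra of the vector bundle $G_n\times_{H_n}V_n$ over $X_n$. We also regard its elements as functions on $G$.

Define $\nu_n:A_{n-1}\to A_n$ and $\psi_n:C(G_n)\to A_n$ by
$$\nu_n(f)(g)=f(g)\otimes e_0+\sum_{h\in H_n}\sum_{j=1}^{k_n}\pi_{n-1}(h)f(ght_j)\pi_{n-1}(h)^*\otimes e_{h,j},$$
$$\psi_n(c)(g)=\sum_{h\in H_n}\sum_{j=1}^{k_n}c(gh)\,1\otimes e_{h,j}.$$
To check that these functions belong to $A_n$, replace $g$ by $gk$ with $k\in H_n$, substitute $h'=kh$, and use $e_{k^{-1}h',j}=\lambda(k)^*e_{h',j}\lambda(k)$.

Both maps are equivariant homomorphisms, their ranges commute, and $\nu_n$ is unital and injective. Let $A=\varinjlim A_n$, with the limit action $\alpha$.

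Since $\dim X_n/\dim V_n\le1/n$, this is an AH algebra with slow dimension growth. If $G$ is totally disconnected, every $X_n$ is a point and $A$ is UHF.

### Simplicity and uniqueness of the trace

For $f\in A_n$, let $\hat f\in C(G)$ be its pointwise normalized trace. Choose representatives in $H$ for the elements of $H_n$, and define contractions $T_n$ on $C(G)$ by
$$T_nc(g)=\frac1{\dim W_n}\Big(c(g)+\sum_{h\in H_n}\sum_{j=1}^{k_n}c(ght_j)\Big).$$
Then $\widehat{\nu_n(f)}=T_n\hat f$ for $f\in A_{n-1}$.

The left translates of $c\in C(G)$ form a compact set. So equidistribution gives $k^{-1}\sum_{j\le k}c(gt_j)\to\int_Gc$ uniformly in $g$. Hence $T_nc\to\int_Gc$ in norm, and this convergence is uniform on compact subsets of $C(G)$.

Fix $f\in A_m$. The closed convex hull of the right translates of $\hat f$ is compact and invariant under every $T_n$. All its elements have the same integral. Therefore
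$$\Big\|T_nT_{n-1}\cdots T_{m+1}\hat f-\int_G\hat f\,\Big\|\to0.\tag{3}$$

Every tracial state on $A_n$ is obtained by integrating the pointwise normalized trace against a probability measure. So (3) shows that $A$ has exactly one tracial state, given by $\tau(f)=\int_G\hat f$.

If $f\in A_m$ is positive and nonzero, (3) also shows that its image in $A_n$ vanishes nowhere for large $n$. That image is then full in $A_n$. Thus $A$ is simple.

### The tracial Rokhlin property with comparison

By (∗), the $\psi_n$ give a tower with $1-p_n=1\otimes e_0$. We verify (R2)–(R4) for large $n$.

Simple unital AH algebras with slow dimension growth have strict comparison of positive elements [To]. Since $\tau(1-p_n)=1/\dim W_n\to0$, condition (R2) holds for large $n$.

The algebra $A_n^G$ consists of the constant functions with values in $\pi_n(H)'$, and $\nu_n(b)=b\otimes1$ for $b\in A_{n-1}^G$. In particular, $A^G=\overline{\bigcup_nA_n^G}$ is AF. Given a nonzero $y\in A^G_+$, choose $m$ and a nonzero projection $q\in A_m^G$ with $q\precsim_{A^G}y$.

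Let $n>m$, and regard $q$ as an element of $A_{n-1}^G$. The range of the projection $\nu_n(q)p_n\in A_n^G$ is the $H_n$-representation
$$qV_{n-1}\otimes\ell^2(H_n)\otimes\mathbb C^{k_n}.$$
It contains at least $k_n$ copies of the regular representation. The range of $1-p_n$ is $V_{n-1}$, which embeds in $\dim V_{n-1}\le k_n$ copies of the regular representation. Hence
$$1-p_n\precsim_{A^G}\nu_n(q)p_n.$$
The right side is dominated by both $\nu_n(q)$ and $p_n$. This gives (R3) and (R4). By Lemma 2.1, $\alpha$ has TRPC.

### Infinite Rokhlin dimension with commuting towers

Choose a finite-dimensional representation $V$ of $G$ on which $h_0$ acts nontrivially, and put $z=\dim V-[V]$. Suppose that $\dim^c_{\rm Rok}(\alpha)<\infty$. By Lemma 2.4 and continuity, $z^m[1]=0$ in $K_0^G(A_n)$ for some $m$ and $n$.

Evaluation at $1\in G$ is a unital $H$-equivariant homomorphism $A_n\to(B(V_n),\operatorname{Ad}\pi_n)$. The Morita isomorphism $K_0^H(B(V_n))\cong R(H)$ sends $[1]$ to $[V_n]$. Thus $(z|_H)^m[V_n]=0$ in $R(H)$.

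Now evaluate characters at $h_0$. This element is nontrivial in every $H_j$, so the character of each $W_j$ equals $1$ there. The same is therefore true of $V_n$. We obtain $(\dim V-\chi_V(h_0))^m=0$, contrary to the choice of $V$.

### K-theory

Suppose $r=\operatorname{rk}G\ge1$. We have $K_i(A_n)\cong K^i(X_n)$. By transfer, the finite covering $G_n^\circ\to X_n$ induces an injection on rational K-theory. So Lemma 4.1(c) gives $\operatorname{rank}K_i(A_n)\le2^{r-1}$ for all $n$. Hence $\operatorname{rank}K_i(A)\le2^{r-1}$, and Theorem C gives equality. This completes the proof of Theorem B. ∎

## 6. Totally disconnected groups

**Proof of Theorem D.** Let $G$ be totally disconnected, so that each $G_n$ is finite, and let $A$ be approximately divisible.

By [BKR, Theorem 1.3], $A$ is the closure of an increasing union of unital subalgebras $A_0\subseteq A_1\subseteq\cdots$ such that $A_n\cap A_{n-1}'$ contains a unital finite-dimensional subalgebra $D_n$ with no one-dimensional summand. Any $j$ commuting algebras of this kind generate a finite-dimensional algebra whose summands have size at least $2^j$. After telescoping, we may therefore assume that every summand $M_d$ of $D_n$ has $d\ge(n|G_n|)^2$.

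For each summand write $d=n|G_n|b+c$, with $0\le c<n|G_n|\le b$. Choose a homomorphism
$$\iota_n:B(\ell^2(G_n))\otimes M_n\to D_n$$
that has multiplicity $b$ in that summand. Put
$$p_n=\iota_n(1),\qquad q_n=\iota_n(1\otimes e_{11}),\qquad u_n(g)=\iota_n(\lambda_g\otimes1)+1-p_n .$$

The $u_n$ are commuting unitary representations of $G$, and $u_{n+1}$ commutes with $A_n$. Hence there is a continuous action with
$$\alpha_g|_{A_n}=\operatorname{Ad}(u_1(g)\cdots u_n(g)).$$
On $A_n$ it factors through $G_n$, and on $D_n$ it equals $\operatorname{Ad}u_n$. Represent $C(G_n)$ on $\ell^2(G_n)$ by multiplication. By (∗), the maps $f\mapsto\iota_n(f\otimes1)$ give a tower.

In each summand of $D_n$, the range of $1-p_n$ has dimension $c$ and consists of $u_n$-fixed vectors. The range of $q_n$ contains a $b$-dimensional space of fixed vectors. Therefore
$$1-p_n\precsim_{A^G}q_n\le p_n .$$
This gives (R4). It remains to show that $q_n\precsim_Ax$ and $q_n\precsim_{A^G}y$ for large $n$.

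By approximation and functional calculus, we may assume that $x$ is a nonzero positive element of some $A_m$. By simplicity and a small perturbation, after increasing $m$ there are $a_1,\dots,a_l\in A_m$ with $\sum_ia_i^*xa_i=1$. For $n>\max(m,l)$, the element
$$w=\sum_{i=1}^la_i\,\iota_n(1\otimes e_{i1})$$
satisfies $w^*xw=q_n$.

Likewise, we may assume that $y\in A_m^G$ and that $\sum_{i=1}^lb_i^*yb_i=1$ with $b_i\in A_m$. Let $\delta_g\in C(G_n)$ be the indicator function of $g$. For $n>\max(m,l)$, the element
$$w'=\sum_{g\in G_n}\sum_{i=1}^l\alpha_g(b_i)\,\iota_n(\delta_g\otimes e_{i1})$$
is invariant, and
$$w'^*yw'=\sum_{g\in G_n}\alpha_g\Big(\sum_ib_i^*yb_i\Big)\iota_n(\delta_g\otimes e_{11})=q_n.$$
By Lemma 2.1, $\alpha$ has TRPC.

Finally, an infinite-dimensional simple unital AF algebra is approximately divisible [BKR], is stably finite, and has $K_1=0$. The stated equivalence follows from what we have just proved and Theorem C. ∎

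Our last example answers Problem 8.1 of [MP2].

**Example 6.1 (the naive property does not imply the restricted property).** Let $G=(\mathbb Z/2)^{\mathbb N}$, with coordinate characters $\chi_1,\chi_2,\dots$, and let $G_n=(\mathbb Z/2)^n$ be the quotient given by the first $n$ coordinates. Put
$$W_n=\ell^2(G_n)\oplus\mathbb C\xi_n,$$
where $G$ acts by the regular representation on the first summand and by $\chi_{n+1}$ on the unit vector $\xi_n$. Give the UHF algebra $A=\bigotimes_nB(W_n)$ the product action.

By (∗), the multiplication operators on the summands $\ell^2(G_n)$ give a tower. The trace of $1-p_n$ is $1/(2^n+1)$, so (R2) holds for large $n$. By Lemma 2.1(b), the action has the naive property.

The character $\chi_2\cdots\chi_{m+1}$ occurs exactly once in $W_1\otimes\cdots\otimes W_m$, on the vector $\xi_1\otimes\cdots\otimes\xi_m$. Indeed, the factor $\chi_{m+1}$ can only come from $\xi_m$, and the claim follows by induction. The product vector state defined by $(\xi_n)$ is therefore multiplicative on each $B(W_1\otimes\cdots\otimes W_m)^G$, and hence on $A^G$.

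Since $A^G\neq\mathbb C$, it is not simple. By Lemma 2.1(c) and Corollary 2.3, the action does not have the restricted property.

Tensoring with the trivial action on $\mathcal O_\infty$ preserves both the naive property and the nonsimplicity of the fixed point algebra. So the Lie hypothesis in the last sentence of Theorem A(1) cannot be dropped.
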